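\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hspace{.1in}{\bf QED}\medskip}
\def\RR{{\mathbb R}}
\def\E{{\mathsf E}}
\def\PP{{\mathsf P}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The volatility of the Minority Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the stationary volatility of the on-line Minority Game with random information and logit choice, for many agents and a fixed learning rate $\Gamma>0$. When the information ratio $\alpha$ exceeds $\alpha_c\approx0.3374$, a formula previously obtained by uncontrolled approximations is shown to be exact. In the non ergodic phase $\alpha<\alpha_c$, the volatility is given by three scalar equations which appear to be new. The formulas hold for every $\Gamma$ such that the volatility has a stationary value. We prove that it has one for all $\alpha\neq\alpha_c$ when $\Gamma<1$, and also for arbitrarily large $\Gamma$ at both ends of the range of $\alpha$.

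\paragraph{Keywords:} Minority Game, Learning in games, Stochastic approximation, Langevin diffusion, Cavity method.
\end{abstract}

\section{Introduction}
Let $N$ be a number of {\em agents} and $\{1,\ldots,P\}$ a set of {\em signals}. Agent $i$ owns two {\em strategies} $R_{i,+},R_{i,-}\in\{-1,1\}^P$, whose entries are independent fair signs drawn once and for all. She keeps a {\em score} $U_{i,\pm}$ for each of them. Given a {\em learning rate} $\Gamma\in(0,\infty)$, round $n$ of the Minority Game is played as follows.
\begin{description}
\item[(i)] A signal $\mu_n$ is drawn uniformly. Independently, each agent $i$ picks $k_i\in\{+,-\}$ with probability proportional to $\exp(\Gamma U_{i,k_i}(n))$.
\item[(ii)] The total bid is computed, and the strategies that opposed it are rewarded:
\begin{equation}\label{game}
A_n=\frac1{\sqrt N}\sum_{i}R_{i,k_i}^{\mu_n},\qquad
U_{i,\pm}(n+1)=U_{i,\pm}(n)-\frac{R_{i,\pm}^{\mu_n}A_n}{\sqrt N}.
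\end{equation}
\end{description}
The time average of $A_n^2$ is the {\em volatility}. It measures the collective loss of the agents, and equals $1$ for agents who toss coins. We let $N\to\infty$ with $P/N\to\alpha\in(0,\infty)$.

The game is due to Challet and Zhang (1997). Random signals were introduced by Cavagna (1999), and logit choice by Cavagna, Garrahan, Giardina and Sherrington (1999). Savit, Manuca and Riolo (1999) found by simulation that the volatility is a function of $\alpha$ with two branches. The transition point $\alpha_c$ was computed with the replica method by Challet, Marsili and Zecchina (2000).

The volatility itself has been harder to obtain, even by the standards of theoretical physics. Marsili and Challet (2001) replaced the game by a diffusion whose temperature is proportional to the volatility (their learning rate is our $\alpha\Gamma$). This rests on an approximation, their equation (13), which they state that they could not prove. They deduced a formula for $\alpha>\alpha_c$. For $\alpha<\alpha_c$ they sampled the Gibbs measure of the diffusion by Monte Carlo, and gave an expansion at small $\Gamma$. Coolen and Heimel (2001) derived dynamical mean field equations, but needed a further ad hoc assumption to extract the volatility, and only for $\alpha>\alpha_c$. Exact expressions are known for a spherical variant (Galla, Coolen and Sherrington (2003)). For the game itself, the survey of Sherrington (2006) describes the problem as incompletely solved even above $\alpha_c$.

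Our aim is to compute the volatility at fixed $\Gamma$. There are two obstacles:
\begin{description}
\item[(a)] Each round changes the mean response to the current signal by an amount of order one. The noise is neither small nor Gaussian, and its variance depends on the signal.
\item[(b)] The noise level is produced by the process itself, and for $\alpha>\alpha_c$ the scores have no invariant probability.
\end{description}
We show that, in spite of (a), the diffusion of Marsili and Challet has exactly the same limiting volatility as the game. We then solve this diffusion at a frozen temperature, and control the feedback in (b) by a coupling.

\subsection*{Outline of contents}
Section \ref{sec:main} contains the results. The main theorem assumes that the volatility settles to some value (Hypothesis \ref{hyp}). This is proved in three regions of the parameters in section \ref{sec:verif}. Some consequences are drawn in section \ref{sec:cons}. The main theorem and the propositions on which it rests are proved in section \ref{sec:proof}.

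\section{Notation, hypothesis and main results}\label{sec:main}
The {\em initial biases} $b_i=\Gamma(U_{i,+}(0)-U_{i,-}(0))/2$ are independent copies of a bounded random variable $b$, independent of the strategies. The usual choice is $b=0$. We write $z$ for a standard Gaussian variable independent of $b$, and $|\cdot|$ for the Euclidean norm. One unit of time stands for $P/\Gamma$ rounds.

\begin{proposition}\label{curve}
There is a bounded continuous deterministic function $\sigma:\RR^+\to\RR^+$ such that, for all $t\geq0$,
$$\frac{\Gamma}{P}\sum_{n<tP/\Gamma}A_n^2\longrightarrow\int_0^t\sigma(s)^2ds\quad\mbox{in probability as }N\to\infty.$$
\end{proposition}

Set $[f]=\limsup_{t\to\infty}(t^{-1}\int_0^tf^2)^{1/2}$. The following property says that there is a {\em stationary volatility} $\sigma_\infty^2$.

\begin{hypothesis}\label{hyp}
There exists $\sigma_\infty\geq0$ such that $[\sigma-\sigma_\infty]=0$.
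\end{hypothesis}

\subsection{The volatility equations}
Define $\zeta,Q$ and $c$ by
\begin{equation}\label{cmz}
\alpha=\zeta^2(1+Q),\qquad Q=\E\min(1,z^2/\zeta^2),\qquad c=\PP(|z|<\zeta)/\alpha.
\end{equation}
This determines $\zeta>0$, because $\zeta^2(1+Q)$ increases from $0$ to $\infty$. The function $\zeta^2(1+Q)-\PP(|z|<\zeta)$ vanishes at $0$ and has derivative $2\zeta\{1+\PP(|z|>\zeta)-\varphi(\zeta)/\zeta\}$, where $\varphi$ is the Gaussian density. The term in braces increases from $-\infty$ on $(0,1]$ and is positive on $[1,\infty)$. Hence there is a number $\alpha_c$ such that $c>1$ for $\alpha<\alpha_c$ and $c<1$ for $\alpha>\alpha_c$. It is the value $0.3374\ldots$ of Challet, Marsili and Zecchina.

For $T,a,\chi>0$, consider the random probability measure on $\RR$
$$\nu(dq)\propto\exp\left(-\frac1T\left\{\frac{(q-az)^2}{2\chi}+\log\cosh(q+b)\right\}\right)dq.$$
Put $\theta=\tanh(q+b)$ and $\bar\theta=\nu(\theta)$.

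\begin{proposition}\label{scalar}
Let $\alpha<\alpha_c$. For each $T>0$ the equations
\begin{equation}\label{rs}
\E\Cov_\nu(q,\theta)=\alpha T,\qquad \alpha a^2=\chi^2(1+\E\bar\theta^2)
\end{equation}
have a unique solution $(a,\chi)$. The function $V$ defined in (\ref{V}) is continuous, and $\inf_{T\leq1}V(T)>0$.
\end{proposition}
Here
\begin{equation}\label{V}
V(T)=\left\{\begin{array}{ll}
\dfrac{1-Q}2+\dfrac{1+Q}2(1-c)^2&\mbox{if }\alpha>\alpha_c,\\[3mm]
\dfrac{1-\E\bar\theta^2}2+\dfrac{\alpha T}{2\chi}&\mbox{if }\alpha<\alpha_c.
\end{array}\right.
\end{equation}
In the first case $V$ depends neither on $T$ nor on $b$. We assume from now on that $\alpha\neq\alpha_c$.

\begin{theorem}\label{main}
Let $\Gamma\in(0,\infty)$. Under Hypothesis \ref{hyp}, $\sigma_\infty>0$ and
\begin{equation}\label{fix}
\sigma_\infty^2=V(\Gamma\sigma_\infty^2/2).
\end{equation}
\end{theorem}

\begin{theorem}\label{settle}
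Hypothesis \ref{hyp} holds in each of the following cases.
\begin{description}
\item[(i)] $\Gamma<\Gamma_*(\alpha)=4/(1+\sqrt{\min(\alpha,1)})^2$. Equation (\ref{fix}) then has a unique positive solution.
\item[(ii)] $\alpha\geq25$, with $\Gamma$ arbitrary.
\item[(iii)] $b=0$, $\Gamma>4$ and $\alpha<\alpha_0(\Gamma)$, for some $\alpha_0(\Gamma)>0$.
\end{description}
\end{theorem}

\begin{remark}{\rm
We expect Hypothesis \ref{hyp} to hold for all parameters, but outside (i)--(iii) we have not excluded persistent oscillations of $\sigma$. The limit $N\to\infty$ is taken before $t\to\infty$, as in Coolen and Heimel (2001). The cases $\Gamma=\infty$ and $\alpha=\alpha_c$ are not treated.}
\end{remark}

\subsection{The associated diffusion}
Let $\Xi$ be the $N\times P$ matrix with rows $\xi_i=(R_{i,+}-R_{i,-})/(2\sqrt N)$, and let $\Omega=\sum_i(R_{i,+}+R_{i,-})/(2\sqrt N)$. We call $(\Xi,\Omega,(b_i))$ the {\em disorder}. For $y\in\RR^P$ set
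$$F(y)=\Omega\cdot y+\sum_i\log\cosh(b_i+\xi_i\cdot y),\qquad m_i(y)=\tanh(b_i+\xi_i\cdot y),$$
$$x=\nabla F=\Omega+\Xi^\top m,\qquad v=\frac1{2N}\sum_i(1-m_i^2),\qquad S=\Big(\frac{|x|^2}P+v\Big)^{1/2}.$$
The function $F$ is convex. By (\ref{game}), $\Gamma(U_{i,+}(n)-U_{i,-}(n))/2=b_i+\xi_i\cdot Y_n$, where
\begin{equation}\label{chain}
Y_0=0,\qquad Y_{n+1}=Y_n-\Gamma A_ne_{\mu_n}
\end{equation}
and $(e_\mu)$ is the canonical basis. Given $Y_n=y$ and $\mu_n=\mu$, the bid $A_n$ has mean $x_\mu(y)$ and variance $v_\mu(y)=\sum_i\Xi_{i\mu}^2(1-m_i(y)^2)$.

The disorder is said to be {\em Gaussian} when the entries of $\Xi$ and $\Omega$ are replaced by independent centered Gaussian variables with the same variances, $1/(2N)$ and $1/2$. The {\em diffusion at temperature} $T(\cdot)$ is defined, with Gaussian disorder, by
\begin{equation}\label{sde}
dy_t=-x(y_t)dt+\sqrt{2T(t)}\,dW_t,\qquad y_0=0.
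\end{equation}

Statements about the disorder are understood on an event whose probability tends to $1$. Expectations are restricted to this event, except in the proof of Lemma \ref{cavity}. The letter $C$ denotes constants independent of $N$. With this convention $\|\Xi\|\leq C$ and $|\Omega|^2\leq CN$. Thus $S\leq C$, the map $x$ is $C$-Lipschitz, and $\sqrt v$ and $S$ are $C/\sqrt P$-Lipschitz. Since $\max_i||\xi_i|^2-\alpha/2|\to0$, we also have $\Delta F=Pv+o(P)$ uniformly.

\begin{proposition}\label{equiv}
At temperature $T(t)=\Gamma\sigma(t)^2/2$, one has $S(y_t)\to\sigma(t)$ in probability for every $t$.
\end{proposition}

\begin{proposition}\label{frozen}
At a constant temperature $T>0$,
$$\lim_{t\to\infty}\limsup_{N\to\infty}\frac1t\int_0^t\E\big(S(y_s)-\sqrt{V(T)}\big)^2ds=0.$$
In particular $V$ is bounded.
\end{proposition}

We shall use freely the convergence of the extreme singular values of Gaussian matrices (Davidson and Szarek (2001)), and two consequences of the Bakry--\'Emery criterion (Bakry, Gentil and Ledoux (2014)). First, a measure with density $e^{-f}$ and $\nabla^2f\geq I/K$ satisfies the Poincar\'e inequality and Gaussian concentration with constant $K$. Second, given the disorder, the law of $y_t$ satisfies the Poincar\'e inequality with constant $2t\sup T$.

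\section{Verification of Hypothesis \ref{hyp}}\label{sec:verif}
We prove Theorem \ref{settle}, taking the propositions of section \ref{sec:main} for granted. The disorder is Gaussian.

\subsection{Estimates based on convexity}
\begin{lemma}\label{gain}
Let $\Lambda>2/\Gamma_*(\alpha)$. For all $y,y'\in\RR^P$,
\begin{equation}\label{eq:gain}
P\,(S(y)-S(y'))^2\leq\Lambda\,(y-y')\cdot(x(y)-x(y')).
\end{equation}
\end{lemma}
\prf Put $h_i=b_i+\xi_i\cdot y$ and $w=(\sqrt N,\tanh h,\sech h)\in\RR^{2N+1}$. Then $|w|^2=2N$ and $\sqrt P\,S=|Mw|$, where $M$ is block diagonal with blocks $(\Omega/\sqrt N,\Xi^\top)$ and $\sqrt{P/2N}\,I_N$. Let $\lambda_-^2\leq\lambda_+^2$ be the extreme eigenvalues of $M^\top M$. Then $\lambda_+\to(\sqrt\alpha+1)/\sqrt2$ and $\lambda_-\to(\sqrt\alpha-1)_+/\sqrt2$, so that $(\lambda_+-\lambda_-)^2\to2/\Gamma_*$.

Let $y$ move to $y'$ at constant speed in unit time. We have $w\cdot\dot w=0$, and $|\lambda^2-\lambda_+\lambda_-|\leq(\lambda_+-\lambda_-)\lambda$ for $\lambda\in[\lambda_-,\lambda_+]$. Therefore
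$$\sqrt P\,|\dot S|=\frac{|(M^\top M-\lambda_+\lambda_-)w\cdot\dot w|}{|Mw|}\leq(\lambda_+-\lambda_-)|\dot w|.$$
Finally $|\dot w|^2=\sum_i\dot h_i^2\sech^2h_i$, whose integral is $(y-y')\cdot(x(y)-x(y'))$. The Cauchy--Schwarz inequality concludes. \qed

Given $\sigma_0>0$, set $T_0=\Gamma\sigma_0^2/2$. Let $y_t$ and $y'_t$ be the diffusions at temperatures $\Gamma\sigma(t)^2/2$ and $T_0$, with the same disorder and the same Brownian motion.

\begin{lemma}\label{compare}
Let $\Lambda,t_0\geq0$. Suppose that for each $t\geq t_0$ the pair $(y_t,y'_t)$ satisfies (\ref{eq:gain}) with probability tending to $1$. Then
$$\big[\sigma-\sqrt{V(T_0)}\big]^2\leq\frac{\Gamma\Lambda}2\,[\sigma-\sigma_0]^2.$$
\end{lemma}
\prf The noise in $y_t-y'_t$ is $\sqrt\Gamma(\sigma(t)-\sigma_0)dW_t$. It\^o's formula for $|y_t-y_t'|^2$ gives
$$2\int_0^t\E\,(y_s-y'_s)\cdot(x(y_s)-x(y'_s))\,ds\leq\Gamma P\int_0^t(\sigma-\sigma_0)^2.$$
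The scalar product is nonnegative and $S$ is bounded. Hence
$$\limsup_N\int_{t_0}^t\E(S(y_s)-S(y'_s))^2ds\leq\frac{\Gamma\Lambda}2\int_0^t(\sigma-\sigma_0)^2.$$
Divide by $t$ and apply Propositions \ref{equiv} and \ref{frozen}. \qed

\noindent{\bf Proof of Theorem \ref{settle} (i): } The function $V$ is continuous, bounded, and bounded away from $0$ near $0$. So (\ref{fix}) has a solution $\sigma_0>0$. By Lemma \ref{gain} we may apply Lemma \ref{compare} with $\Gamma\Lambda<2$, which gives $[\sigma-\sigma_0]=0$. This is true for every solution, so there is only one. \qed

\subsection{Estimates based on entropy}
Let $m^*$ minimize $|\Omega+\Xi^\top m|$ over $m\in[-1,1]^N$. Set $x^*=\Omega+\Xi^\top m^*$ and $\tilde x=x-x^*$. By optimality, $x^*\cdot\tilde x\geq0$ everywhere. Let $\mathrm{clip}$ be the projection of $\RR$ onto $[-1,1]$. The next lemma is the static prediction of Challet, Marsili and Zecchina (2000). It follows by a now standard use of Gaussian comparison.

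\begin{lemma}\label{static}
Let $\alpha>\alpha_c$. Then $|x^*|^2/P\to H=(1+Q)(1-c)^2/2>0$. For each $\delta>0$ there is $\delta'>0$ with the following property: if $m\in[-1,1]^N$ and $|\Omega+\Xi^\top m|^2\leq(H+\delta')P$, the empirical law of $(m_i)$ is within $\delta$ of the law of $\mathrm{clip}(z/\zeta)$ in the Wasserstein distance $W_2$.
\end{lemma}
\prf We use the following inequalities (Gordon (1988); Thrampoulidis, Oymak and Hassibi (2015)). Let the matrix $G$ and the vectors $g,g'$ have independent standard Gaussian entries. For a compact set $K$, put $\Phi=\min_K|Gw|$ and $\phi=\min_K(|w||g|-g'\cdot w)_+$. Then $\PP(\Phi<r)\leq2\PP(\phi\leq r)$. If $K$ is convex, then also $\PP(\Phi>r)\leq2\PP(\phi\geq r)$.

Here $w=(1,m/\sqrt N)/\sqrt2$. Up to a uniform $o(1)$, the quantity $(|w||g|-g'\cdot w)/\sqrt{N/2}$ equals
$$L(m)=\sqrt{\alpha(1+|m|^2/N)}-\frac1N\sum_iz_im_i,$$
with $(z_i)$ standard Gaussian. On the cube, $L$ is a uniformly strongly convex function of $m/\sqrt N$. By (\ref{cmz}), the point $m_i=\mathrm{clip}(z_i/\zeta)$ satisfies the optimality conditions up to $o(1)$. Its value tends to $\zeta(1+Q)-\PP(|z|<\zeta)/\zeta=\alpha(1-c)/\zeta>0$. This gives the limit $H$. On the deterministic compact set of those $m$ whose empirical law is at distance at least $\delta$, strong convexity makes the minimum of $L$ larger by a fixed amount. The first inequality then gives the second claim. \qed

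Let $T(\cdot)$ be continuous with values in a compact subset of $(0,\infty)$. Given the disorder, let $\rho_t$ be the density of $y_t$. The drift has bounded derivatives of all orders, so $\rho_t$ is smooth with Gaussian bounds, and the integrations by parts below are legitimate. For vector fields put $\la f,g\ra_t=P^{-1}\int f\cdot g\,\rho_t$, with norm $\|\cdot\|_t$. Define $u=\tilde x+T(t)\nabla\log\rho_t$, so that
\begin{equation}\label{ibp}
\la u,g\ra_t=\la\tilde x,g\ra_t-\frac{T(t)}P\,\rho_t(\mathrm{div}\,g).
\end{equation}

\begin{lemma}\label{entropy}
Let $T_0>0$. There is $C$ such that, for all $t\geq2$,
$$\int_1^t\la x^*,\tilde x\ra_sds\leq C\log t,$$
$$\int_1^t\frac1{T(s)}\Big\{\|u\|_s^2+\Big(\frac{T(s)}{T_0}-1\Big)\la u,\tilde x\ra_s\Big\}ds\leq C\log t.$$
\end{lemma}
\prf The convex function $\tilde F(y)=F(y)-x^*\cdot y$ equals $\sum_i\{\log\cosh(b_i+\xi_i\cdot y)-m_i^*\xi_i\cdot y\}$, which is at least $-CN$. Hence $y\cdot\tilde x\geq\tilde F(y)-\tilde F(0)\geq-CN$, and
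$$\frac12\frac d{dt}\|y+tx^*\|_t^2=-\la y,\tilde x\ra_t-t\la x^*,\tilde x\ra_t+T\leq C-t\la x^*,\tilde x\ra_t.$$
So $\int_0^ts\la x^*,\tilde x\ra_sds\leq Ct$, and the first bound follows by parts.

Put $e(t)=\rho_t(\tilde F)/P$ and $\ell(t)=-\rho_t(\log\rho_t)/P$. The Fokker--Planck equation $\partial_t\rho=\mathrm{div}(\rho(u+x^*))$ gives
$$\dot e=-\la u+x^*,\tilde x\ra_t\leq-\la u,\tilde x\ra_t,\qquad \dot\ell=\la u,u-\tilde x\ra_t/T.$$
The second integrand is therefore at most $\dot\ell-\dot e/T_0$. We have $e(t)\geq-C$ and $e(1)\leq C$. Each coordinate of $y_t$ has variance at most $Ct$, so $\ell(t)\leq C+\frac12\log t$. Lastly, Stam's inequality $\|\nabla\log\rho_t\|_t^2\geq2\pi\exp(1-2\ell)$ gives
$$\dot\ell=T\|\nabla\log\rho_t\|_t^2-\rho_t(\Delta F)/P\geq T\exp(-2\ell)-1,$$
whence $\ell(1)\geq-C$. \qed

\noindent{\bf Proof of Theorem \ref{settle} (ii): } Take $T(t)=\Gamma\sigma(t)^2/2$, which is at least $\Gamma H/2$, and $T_0=\Gamma V/2$. Up to $o(1)$, the $N$ singular values of $\Xi/\sqrt{\alpha/2}$ lie in $[0.8,1.2]$. Let
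$$g=\Xi^\top(\Xi\Xi^\top)^{-1}(m+m^*),\qquad w=\tilde x-\alpha g/2.$$
Then $\tilde x\cdot g=|m|^2-|m^*|^2$ and $\mathrm{div}\,g=2Nv$. By (\ref{ibp}) and Lemma \ref{static}, up to $o(1)$,
$$\la u,\tilde x\ra_t=\|\tilde x\|_t^2-T\rho_t(v),\qquad\frac\alpha2\la u,g\ra_t=\frac{1-Q}2-(1+T)\rho_t(v).$$
In particular $\la u,\tilde x\ra_t$ is bounded. Subtracting, and using Proposition \ref{equiv}, we get
\begin{equation}\label{defect}
\sigma(t)^2-V=2\la x^*,\tilde x\ra_t+\la u,w\ra_t+o(1),
\end{equation}
with a bounded error that tends to $0$ in probability.

From (\ref{cmz}), $c\leq1/25$ and $Q\leq(1+Q)/\alpha$. Thus $\sqrt Q<0.205$ and $V\geq(1-c)^2>0.92$. Write $m+m^*=(m-m^*)+2m^*$, and note that $|\lambda-1/\lambda|\leq0.45$ on $[0.8,1.2]$. The singular value decomposition gives
$$\|\tilde x\|_t\|w\|_t\leq\tfrac12(1.2\times1.205)(0.45\times1.205+2.5\times0.205)+o(1)<0.85\,V.$$
Since $T/T_0-1=(\sigma^2-V)/V$, the braces in Lemma \ref{entropy} are at least $0.15\|u\|_s^2-C\la x^*,\tilde x\ra_s-o(1)$. Hence $\int_1^t\|u\|_s^2ds\leq C\log t+o(1)$. By (\ref{defect}), $\int_1^t(\sigma^2-V)^2\leq C\log t$. \qed

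\subsection{Estimates based on approximate isotropy}
Let $b=0$ and $\Gamma>4$. Set
$$r(y)=\frac{|y|}{\sqrt{2N}},\qquad\kappa(r)=\tfrac12\E\sech^2(rz),\qquad\psi(r)=r\kappa(r)=\tfrac12\E\,z\tanh(rz).$$
The function $\kappa$ decreases from $1/2$ to $0$, and $0<\psi'<\kappa$ on $(0,\infty)$. Let $r_\Gamma$ solve $\Gamma\kappa(r_\Gamma)=2$. In this subsection $\eta$ denotes positive quantities that tend to $0$ with $\alpha$.

\begin{lemma}\label{iso}
The map $y\mapsto x(y)-\Omega-\kappa(r(y))y$ vanishes at $0$ and is $\eta$-Lipschitz.
\end{lemma}
\prf Put $g_i=\sqrt{2N}\xi_i$. The Jacobian is symmetric. Its quadratic form at a unit vector $h$ is $\frac1{2N}\sum_i\sech^2(\xi_i\cdot y)(g_i\cdot h)^2$ minus the mean of this sum. The sets $\{g:|g\cdot y|\leq\lambda,\ |g\cdot h|>\lambda'\}$ form a class of Vapnik--Chervonenkis dimension $O(P)$. Their empirical frequencies are thus uniformly within $O(\sqrt\alpha)$ of their probabilities (Vershynin (2018), section 8.3). Integrating over level sets, the deviation is $O(K\sqrt\alpha)$ when $(g_i\cdot h)^2$ is truncated at $K\geq1$. Since $N^{-1}\sum_i(g_i\cdot h)^2=1+O(\sqrt\alpha)$ uniformly, the truncation costs at most $O(K\sqrt\alpha)+\E(z^2-K)_+$. Take $K=\alpha^{-1/4}$. \qed

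\noindent{\bf Proof of Theorem \ref{settle} (iii): } We choose $\delta>0$ small, and then $\alpha$ small. Let $\mathcal A=\{y:|r(y)-r_\Gamma|\leq2\delta\}$.

{\em Inequality (\ref{eq:gain}) on $\mathcal A$.} Let $y,y'\in\mathcal A$ have radii $r,r'$. We have
$$(y-y')\cdot(\kappa(r)y-\kappa(r')y')=2N(r-r')(\psi(r)-\psi(r'))+(\kappa(r)+\kappa(r'))(|y||y'|-y\cdot y').$$
With Lemma \ref{iso}, this gives
$$(y-y')\cdot(x(y)-x(y'))\geq(\psi'(r_\Gamma)-C\delta-\eta)|y-y'|^2.$$
The same lemma and $|\Omega|^2\leq\alpha N$ give $\sqrt{\alpha/2}\,S(y)=\psi(r)+O(\eta)$. Factoring $|x(y)|^2-|x(y')|^2$, they also give
$$\tfrac\alpha2(S(y)^2-S(y')^2)=\psi(r)^2-\psi(r')^2+O(\eta)\,r(y-y').$$
Hence $\sqrt P\,|S(y)-S(y')|\leq(\psi'(r_\Gamma)+C\delta+\eta)|y-y'|$. As $\psi'(r_\Gamma)<2/\Gamma$, inequality (\ref{eq:gain}) holds on $\mathcal A$ with some $\Lambda<2/\Gamma$.

{\em The process $y_t$ enters $\mathcal A$.} Put $r=r(y_t)$ and $\varrho=r(y_t+2\Omega)$, so that $|\varrho-r|\leq2\sqrt\alpha$. Since $0\leq1-2\kappa(r)\leq r$, Lemma \ref{iso} gives $|x(y_t)-\kappa(r)(y_t+2\Omega)|\leq\eta|y_t|$. Apply It\^o's formula and Proposition \ref{equiv}. Up to an error which tends to $0$ in probability, uniformly on bounded time intervals, $\varrho^2$ evolves with drift
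$$\kappa(r)(\Gamma\kappa(r)-2)\varrho^2+\Gamma\alpha v(y_t)/2+O(\eta)(\varrho^2+\alpha).$$
On $\{r\leq2r_\Gamma\}$ we have $|\Xi y|^2\leq CN$, so $v$ is bounded away from $0$. The drift is thus at least $\alpha/C$ for $r\leq r_\Gamma-\delta$, and at most $-1/C$ for $r_\Gamma+\delta\leq r\leq2r_\Gamma$. Since $y_0=0$, there is $t_0$ such that $\PP(y_t\in\mathcal A)\to1$ for each $t\geq t_0$.

{\em Choice of $T_0$.} Let $|\lambda-r_\Gamma|\leq\delta$ and $T_0=2\lambda\psi(\lambda)/\alpha$. For $r=r(y'_t)\leq2r_\Gamma$, the drift of $r^2$ is $2\lambda\psi(\lambda)-2r\psi(r)+O(\eta)$. So for all large $t$, $|r(y_t')-\lambda|\leq\eta$ with probability tending to $1$. By Proposition \ref{frozen}, $\alpha V(T_0)/2=\psi(\lambda)^2+O(\eta)$. Thus
$$\alpha\,(\Gamma V(T_0)/2-T_0)=\lambda\psi(\lambda)(\Gamma\kappa(\lambda)-2)+O(\eta),$$
which has opposite signs at $\lambda=r_\Gamma\pm\delta$. For some $\lambda$ in between, $\sigma_0^2=2T_0/\Gamma$ solves (\ref{fix}). Lemma \ref{compare} now gives $[\sigma-\sigma_0]=0$. \qed

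\section{Some consequences}\label{sec:cons}
The statements of this section are unconditional. The first one is immediate from Theorems \ref{main} and \ref{settle}, since $\Gamma_*\geq1$.

\begin{corollary}[The volatility curve]
Let $\Gamma<1$. For every $\alpha\neq\alpha_c$ the stationary volatility exists and is the unique solution of (\ref{fix}). For $\alpha>\alpha_c$ it equals
$$\frac{1-Q}2+\frac{1+Q}2(1-c)^2<1,$$
whatever the law of $b$. For $\alpha\geq25$ this value holds for all $\Gamma$.
\end{corollary}

The second one describes the crowding transition, for which a heuristic stability argument is reported by Marsili and Challet (2001, section V.B).

\begin{corollary}[Crowding]
Let $b=0$ and $\alpha\to0$. If $\Gamma<4$, then $\sigma_\infty^2\to2/(4-\Gamma)$. If $\Gamma>4$, then $\alpha\sigma_\infty^2\to2\psi(r_\Gamma)^2$. The latter constant increases to $1/\pi$ as $\Gamma\to\infty$.
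\end{corollary}
\prf For $\Gamma>4$, let $\delta\to0$ in the preceding proof, and note that $\psi(\infty)=1/\sqrt{2\pi}$. Let $\Gamma<4$ and $T=\Gamma\sigma_\infty^2/2$. By (\ref{V2}) below, $\sigma_\infty^2=(1+T)(1-\E\nu(\theta^2))/2$. So $T$ stays bounded, and it suffices to show that $\E\nu(\theta^2)\to0$. First, $\E\Var_\nu\theta\leq\E\Cov_\nu(q,\theta)=\alpha T$. Next, $\bar\theta$ is an odd increasing function of $z$. By (\ref{rs}) and (\ref{stein2}), $\E z\bar\theta=\alpha a/\chi\leq\sqrt{2\alpha}$. Hence $\bar\theta\to0$ in probability. \qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}
The theorem follows at once from Lemmas \ref{gain} and \ref{compare}. If $\sigma_\infty=0$, they give $V(\Gamma\sigma_0^2/2)\leq C\sigma_0^2$ for all $\sigma_0>0$. This is false, because $\inf_{T\leq1}V(T)>0$. So $\sigma_\infty>0$, and the choice $\sigma_0=\sigma_\infty$ gives (\ref{fix}). It remains to prove the four propositions of section \ref{sec:main}.

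\subsection{Proof of Propositions \ref{curve} and \ref{equiv}}
We discretize time and use state evolution, as Celentano, Cheng and Montanari (2021) did for gradient flows. Analogous equivalences between stochastic gradient descent for least squares and a diffusion are due to Paquette, Paquette, Adlam and Pennington (2022) and Fan and Wang (2026).

Let $\Xi$ be either the matrix of the game or the Gaussian one, and let $\Omega$ be Gaussian and independent of it. Consider the recursion $y^0=0$,
\begin{equation}\label{scheme}
m^k=m(y^k),\quad x^k=x(y^k),\quad y_\mu^{k+1}=y_\mu^k-hx_\mu^k+B_\mu^kx_\mu^k+D_\mu^k.
\end{equation}
The pairs $(B^k_\mu,D_\mu^k)$ are centered, independent of each other and of the disorder, and their law depends only on $k$. The variable $B^k_\mu$ is bounded and $D^k_\mu$ is sub-Gaussian.

We use the state evolution theorem for first order methods (Celentano, Montanari and Wu (2020) for Gaussian matrices; Han (2025), section 3, for sub-Gaussian entries). For (\ref{scheme}) it reads as follows. For each $K$, the empirical laws of $(m_i^k)_{k\leq K}$ and of $(y_\mu^k,x_\mu^k)_{k\leq K}$ converge in $W_2$, in probability. The limits are the laws of real variables given by $\mathsf y^0=0$ and
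\begin{eqnarray*}
\mathsf m^k&=&\tanh\Big(b+G^k+\frac\alpha2\sum_{j<k}\E\Big[\frac{\partial\mathsf y^k}{\partial\tilde G^j}\Big]\mathsf m^j\Big),\\
\mathsf x^k&=&\Omega_1+\tilde G^k+\frac12\sum_{j\leq k}\E\Big[\frac{\partial\mathsf m^k}{\partial G^j}\Big]\mathsf y^j,\\
\mathsf y^{k+1}&=&\mathsf y^k-h\mathsf x^k+\mathsf e^k,\qquad\mathsf e^k=B_1^k\mathsf x^k+D_1^k.
\end{eqnarray*}
Here $G$ and $\tilde G$ are centered Gaussian sequences, independent of each other and of $b,\Omega_1,(B_1^k,D_1^k)$. Their covariances are $\E G^kG^j=\frac\alpha2\E\mathsf y^k\mathsf y^j$ and $\E\tilde G^k\tilde G^j=\frac12\E\mathsf m^k\mathsf m^j$. Set
$$\bar v_k=\tfrac12(1-\E(\mathsf m^k)^2),\qquad\sigma_k^2=\E(\mathsf x^k)^2+\bar v_k.$$
These are the limits of $v(y^k)$ and $S(y^k)^2$.

\begin{lemma}\label{second}
The numbers $\bar v_k$ and $\sigma_k$ depend on the laws of the pairs $(B^j,D^j)$ only through the variances $\E(\mathsf e^j)^2$, $j<k$.
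\end{lemma}
\prf Given $\Omega_1$, $\tilde G$ and the earlier pairs, $\mathsf e^j$ is centered. So the $\mathsf e^j$ are orthogonal to each other, to $\Omega_1$ and to $\tilde G$. For the same reason $\E[\partial\mathsf e^j/\partial\tilde G^l]=0$. Now $\mathsf y^k$ and $\mathsf x^k$ are linear combinations of $\Omega_1$, the $\tilde G^j$ and the $\mathsf e^j$. The coefficients are determined by the mean derivatives of $\mathsf m$. By induction on $k$, all covariances and mean derivatives in the system are functions of the variances $\E(\mathsf e^j)^2$. \qed

\noindent{\em Comparison with the game.} Attach to each signal a Poisson clock of rate $1/\Gamma$, and play one round with this signal when it rings. Let $Y(t)$ be the resulting version of (\ref{chain}). We make three replacements.

Given $\Xi$, the coordinates of $\sqrt N\Omega$ are independent sums of fair signs, one for each zero in the corresponding column. So $\Omega$ can be coupled with a Gaussian vector independent of $\Xi$, with mean square error $o(N)$. This vector is the one used in (\ref{scheme}).

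Next, a bid is a sum of conditionally independent terms of size $N^{-1/2}$. By the central limit theorem and quantile coupling, it can be written
$$A=x_\mu(Y)+\sqrt{v_\mu(Y)}\,Z+o(1)$$
in conditional $L^2$, uniformly. The variables $Z$ attached to the rings are standard Gaussian, independent of each other, of the clocks and of the disorder.

Finally, the matrix $(\Xi_{i\mu}^2-1/2N)$ has independent centered entries $\pm1/2N$, hence norm $O(N^{-1/2})$. Therefore $\sum_\mu(\sqrt{v_\mu}-\sqrt v)^2\leq\sum_\mu|v_\mu-v|\leq C\sqrt P$, uniformly in $y$.

Cut time into blocks of length $\tau$. Put $p=1-e^{-\tau/\Gamma}$ and $h=\Gamma p=\tau+O(\tau^2)$. Define a process $\hat Y$ starting from $0$, and write $y^k=\hat Y(k\tau)$. At the first ring of $\mu$ in block $k$, the coordinate $\hat Y_\mu$ jumps by $-\Gamma\hat A$, where $\hat A=x_\mu^k+\sqrt{\bar v_k}\,Z$. At later rings in the block, $\hat A=0$. Then $(y^k)$ is of the form (\ref{scheme}), with $B=h-\Gamma J$ and $D=-\Gamma J\sqrt{\bar v_k}Z$, where $J$ is Bernoulli with mean $p$. In particular
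\begin{equation}\label{noise}
\E(\mathsf e^k)^2=\Gamma h\,(\sigma_k^2-p\,\E(\mathsf x^k)^2).
\end{equation}

Fix a finite horizon, on which the constants may depend. Let $t$ belong to block $k$. Let $d(t)$ be the sum over $\mu$ of $\E(A-\hat A)^2$ for a ring of $\mu$ at time $t$. A given clock has already rung in the block with probability at most $p$, and $\E|\hat Y(t)-y^k|^2\leq C\tau P$. The Lipschitz bounds and the three replacements give
$$d(t)\leq C\,\E|Y(t)-\hat Y(t)|^2+C\tau P+o(P).$$
On the other hand,
$$\frac d{dt}\E|Y-\hat Y|^2\leq\E|Y-\hat Y|^2+(1+\Gamma)d(t).$$
By Gronwall's lemma, both $\E|Y-\hat Y|^2$ and $d(t)$ are at most $C\tau P+o(P)$. Hence
$$\limsup_N\E\big(S(Y(t))-\sigma_{\lfloor t/\tau\rfloor}\big)^2\leq C\tau.$$
The process $Y$ does not depend on $\tau$. So the functions $t\mapsto\sigma_{\lfloor t/\tau\rfloor}$ converge locally uniformly, as $\tau\to0$, to a function $\sigma$. It is bounded because $S$ is, and continuous because $|\sigma_{k+1}-\sigma_k|\leq C\sqrt\tau$.

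By state evolution, the sum of $\Gamma\hat A^2/P$ over block $k$ tends to $h\sigma_k^2$. Together with the bound on $d$, this shows that the sum of $\Gamma A^2/P$ up to time $t$ tends to $\int_0^t\sigma^2$. The number of rings up to time $t$ is $tP/\Gamma+o(P)$, and the sums are monotone. Proposition \ref{curve} follows.

\medskip
\noindent{\em Comparison with the diffusion.} Now run (\ref{scheme}) with Gaussian disorder, $B=0$, and $D^k$ Gaussian with variance (\ref{noise}). By Lemma \ref{second}, we still have $S(y^k)\to\sigma_k$. The step is $\tau+O(\tau^2)$, and the variance is $\tau(\Gamma\sigma(k\tau)^2+o(1))$ as $\tau\to0$. Taking $D^k$ proportional to $W_{(k+1)\tau}-W_{k\tau}$, we obtain an Euler scheme for (\ref{sde}) at temperature $\Gamma\sigma^2/2$. Since $x$ is $C$-Lipschitz and $|x|^2\leq CP$, Gronwall's lemma shows that $\E|y_t-y^{\lfloor t/\tau\rfloor}|^2/P\to0$ as $\tau\to0$, uniformly in $N$. This proves Proposition \ref{equiv}. \qed

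\subsection{Proof of Propositions \ref{scalar} and \ref{frozen} for $\alpha<\alpha_c$}
We begin with some identities for $\nu$. Integration by parts gives
\begin{equation}\label{stein}
\nu\big(g\cdot\{(q-az)/\chi+\theta\}\big)=T\nu(g').
\end{equation}
Take $g=1$, and also differentiate $\bar\theta$ in $z$. With $\bar q=\nu(q)$, we get
\begin{equation}\label{stein2}
\bar q=az-\chi\bar\theta,\qquad\E z\bar\theta=\frac a{T\chi}\,\E\Cov_\nu(q,\theta).
\end{equation}
Let $f$ be the density of $\nu$ and $k(s)=\Cov_\nu(q,1_{q>s})/f(s)$ its Stein kernel. Then
\begin{equation}\label{kernel}
\Cov_\nu(q,g)=\nu(kg'),\qquad0\leq k\leq T\chi.
\end{equation}
The upper bound holds because $\Cov_\nu(q/\chi+\theta,1_{q>s})=Tf(s)$ and $\theta$ is increasing. For $\eps\in[0,1]$, consider the perturbed system
\begin{equation}\label{rseps}
\E\Cov_\nu(q,\theta)=(\alpha-2\eps\chi)T,\qquad\alpha a^2=\chi^2(1+\E\bar\theta^2).
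\end{equation}

\begin{lemma}\label{compact}
Let $T_1>0$. The solutions of (\ref{rseps}) with $\eps\in[0,1]$ and $T\leq T_1$ lie in a compact subset of $(0,\infty)^2$.
\end{lemma}
\prf The ratio $\chi/a$ lies in $[\sqrt{\alpha/2},\sqrt\alpha]$. By (\ref{kernel}), $\alpha-2\eps\chi\leq\chi$, so $\chi\geq\alpha/3$. Suppose that $\chi\to\infty$ and $\chi/a\to\zeta'$ along a sequence of solutions. Under $\nu$, the variable $q/\chi$ is within $\sqrt{T/\chi}$ of its mode in $L^2$. The mode tends to the minimizer of $s\mapsto(s-z/\zeta')^2/2+|s|$. By (\ref{stein2}), $\bar\theta\to\mathrm{clip}(z/\zeta')$. The second equation then gives $\zeta'=\zeta$. The first gives $\alpha\geq\zeta\,\E[z\,\mathrm{clip}(z/\zeta)]=c\alpha$, contrary to $\alpha<\alpha_c$. \qed

\begin{lemma}\label{unique}
For each $T$, system (\ref{rs}) has at most one solution.
\end{lemma}
\prf For a solution, (\ref{stein}) with $g=q-\bar q$ and (\ref{stein2}) give
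\begin{equation}\label{moments}
\E\Var_\nu q=(1-\alpha)T\chi,\quad\E z\bar q=(1-\alpha)a,\quad\E\bar q^2+\chi^2=(1-\alpha)a^2.
\end{equation}
Take two solutions, indexed by $1$ and $2$. Given $(z,b)$, couple them by the increasing map $q_2=M(q_1)$. Define $\lambda>0$ by $\E\Cov(q_1,q_2)=(1-\alpha)T\chi_1\lambda$. By (\ref{moments}) and the Cauchy--Schwarz inequality,
$$\lambda^2\leq\chi_2/\chi_1,\qquad\E\bar q_1\bar q_2+\chi_1\chi_2\leq(1-\alpha)a_1a_2.$$
Apply (\ref{stein}) to $g=q_1-q_2$ under $\nu_1$ and to $g=q_2-q_1$ under $\nu_2$. Adding, we obtain
$$\E(q_1-q_2)(\theta_1-\theta_2)+T\,\E(M'+1/M'-2)+I_1+I_2=0,$$
where $I_1=\E(q_1-q_2)(q_1-a_1z)/\chi_1$, and $I_2$ is defined symmetrically. From (\ref{moments}) and the bound on $\E\bar q_1\bar q_2$,
$$I_1\geq(1-\alpha)T(1-\lambda)+\chi_2-\chi_1,\qquad I_2\geq(1-\alpha)T(1-\lambda\chi_1/\chi_2)+\chi_1-\chi_2.$$
By (\ref{kernel}), the weight $k_1/(T\chi_1)$ takes values in $[0,1]$ and has mean $1-\alpha$. The weighted average of $M'$ is $\lambda$. Jensen's inequality gives $\E(M'+1/M'-2)\geq(1-\alpha)(\lambda+1/\lambda-2)$. Altogether,
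$$\E(q_1-q_2)(\theta_1-\theta_2)+(1-\alpha)T\Big(\frac1\lambda-\lambda\frac{\chi_1}{\chi_2}\Big)\leq0.$$
Both terms are nonnegative. So $q_1=q_2$ almost surely, and the solutions coincide. \qed

Fix $T>0$ and $\eps\in(0,1]$. Let $\la\cdot\ra$ denote the mean under the probability measure $\pi\propto\exp(-\{F(y)+\eps|y|^2/2\}/T)$. Define $a_N,\chi_N\geq0$ by
$$a_N^2=\frac{|\la y\ra|^2}{2N},\qquad T\chi_N=\frac{\la|y-\la y\ra|^2\ra}{2N}.$$
The next lemma uses the cavity method for log-concave measures, in the manner of Shcherbina and Tirozzi (2003) and Talagrand (2011, chapter 3).

\begin{lemma}\label{cavity}
The pair $(a_N,\chi_N)$ has bounded moments of all orders, and all its limit laws are carried by solutions of (\ref{rseps}). Moreover $\la v\ra-\frac12(1-\E\nu(\theta^2))\to0$ in probability, where the last expectation is over $(z,b)$ and is evaluated at $(a,\chi)=(a_N,\chi_N)$.
\end{lemma}
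\prf The measure $\pi$ satisfies the Poincar\'e inequality and Gaussian concentration with constant $T/\eps$. So $\chi_N\leq C$. The moments of $a_N$ are bounded because $\eps\la y\ra=-\la x\ra$.

Write $\Omega=\sum_i\omega_i$, where the $\omega_i$ are further independent copies of $\xi_1$. Put $q_i=\xi_i\cdot y$. Then $F$ is the sum of the i.i.d.\ functions $f_i=\omega_i\cdot y+\log\cosh(b_i+q_i)$. Let $\pi'$ be defined like $\pi$ with $f_1$ and $f_2$ removed, and let $a',\chi'$ be its parameters. Drive the Langevin diffusions of $\pi$ and $\pi'$ by the same noise. This shows that $W_2(\pi,\pi')\leq\sup|\nabla(f_1+f_2)|/\eps$, which has bounded moments. Hence $(a',\chi')-(a_N,\chi_N)\to0$. It also follows that $q_1$ and $\omega_1\cdot y$ have bounded moments under $\E\la\cdot\ra$.

Let $y^1,y^2$ be independent samples of $\pi'$, centered at its mean. By the Poincar\'e inequality, $|y^1|^2/2N-T\chi'$ and $y^1\cdot y^2/N$ tend to $0$ in $L^2$. The Gaussian vectors $\xi_1,\omega_1,\xi_2,\omega_2$ are independent of $\pi'$. Consider the characteristic function, under $\pi'$, of their four scalar products with $y^1$. Computing its mean and variance over these vectors shows that it is asymptotic, in probability, to that of $\mathcal N(0,T\chi'I_4)$. The scalar products with the mean of $\pi'$ are $a'z_1,a'z_1',a'z_2,a'z_2'$, where $z_i,z_i'$ are independent standard Gaussian variables, independent of $\pi'$.

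We now multiply by $\exp(-(f_1+f_2)/T)$ and normalize. Gaussian concentration provides the required uniform integrability. For $i=1,2$, the law of $q_i$ under $\pi$ is thus asymptotic, with its moments, to the measure $\nu$ with parameters $(a',\chi',z_i,b_i)$. (When $\chi=0$, $\nu$ is the Dirac mass at $az$.) Likewise $\la\omega_i\cdot y\ra=a'z'_i-\chi'+o(1)$.

Let $\phi_i$ be one of
$$\la(q_i-\la q_i\ra)m_i\ra,\qquad\la\omega_i\cdot y\ra+\la q_i\ra\la m_i\ra,\qquad\la m_i^2\ra.$$
Let $\phi$ be, respectively, $\E\Cov_\nu(q,\theta)$, $\E\bar q\bar\theta-\chi$ or $\E\nu(\theta^2)$, evaluated at $(a_N,\chi_N)$. We have shown that $\E(\phi_1-\phi)(\phi_2-\phi)\to0$. By exchangeability, $N^{-1}\sum_i\phi_i-\phi\to0$ in $L^2$. The third choice gives the claim on $\la v\ra$.

For every value of the disorder,
$$\la(y-\la y\ra)\cdot(x+\eps y)\ra=TP,\qquad\la y\ra\cdot\la x+\eps y\ra=0.$$
Divide by $N$. Any limit of $(a_N,\chi_N)$ then satisfies
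$$\E\Cov_\nu(q,\theta)=(\alpha-2\eps\chi)T,\qquad\E\bar q\bar\theta=\chi-2\eps a^2.$$
The first equation excludes $\chi=0$. By (\ref{stein2}), the second becomes $\alpha a^2=\chi^2(1+\E\bar\theta^2)$. \qed

\noindent{\bf Proof of Proposition \ref{scalar}: } By Lemma \ref{cavity}, system (\ref{rseps}) has solutions for $\eps>0$. By Lemmas \ref{compact} and \ref{unique}, they converge as $\eps\to0$ to the unique solution of (\ref{rs}), and this solution is continuous in $T$. Take $g=\theta-\bar\theta$ in (\ref{stein}). This gives $\alpha T/\chi+\E\nu(\theta^2)-\E\bar\theta^2=T(1-\E\nu(\theta^2))$, that is,
\begin{equation}\label{V2}
V(T)=\frac{1+T}2\,(1-\E\nu(\theta^2)).
\end{equation}
By (\ref{kernel}), $1-\E\nu(\theta^2)\geq\alpha/\chi$. Lemma \ref{compact} now shows that $\inf_{T\leq1}V(T)>0$. \qed

\noindent{\bf Proof of Proposition \ref{frozen} for $\alpha<\alpha_c$: } By Lemmas \ref{compact} and \ref{cavity}, $\limsup_N\E\la|y|^2\ra/P\leq K$, where $K$ does not depend on $\eps$. Integration by parts gives $\la|x|^2\ra=T\la\Delta F\ra-\eps\la x\cdot y\ra$. Hence $\la S^2\ra=(1+T)\la v\ra+O(\eps)+o(1)$ in $L^1$. The variance of $S$ under $\pi$ tends to $0$ as $N\to\infty$. So Lemma \ref{cavity} and (\ref{V2}) give
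\begin{equation}\label{gibbs}
\lim_{\eps\to0}\limsup_N\E\big\la(S-\sqrt{V(T)})^2\big\ra=0.
\end{equation}
Given $t\geq1$, take $\eps=1/t$. Let $\hat y$ be the stationary solution, with law $\pi$, of $d\hat y=-(x(\hat y)+\eps\hat y)ds+\sqrt{2T}dW$. Then $w=y-\hat y$ satisfies
$$\tfrac12\tfrac d{ds}|w|^2=-w\cdot(x(y)-x(\hat y))+\eps\,w\cdot\hat y.$$
By convexity, $|w_s|\leq|\hat y_0|+\eps\int_0^s|\hat y|$. Therefore $\E|w_s|^2\leq4\E\la|y|^2\ra$ for $s\leq t$, and
$$\int_0^t\E\,w\cdot(x(y)-x(\hat y))\,ds\leq\tfrac52\,\E\la|y|^2\ra.$$
By Lemma \ref{gain}, $\limsup_Nt^{-1}\int_0^t\E(S(y_s)-S(\hat y_s))^2ds\leq CK/t$. We conclude with (\ref{gibbs}). \qed

\subsection{Proof of Proposition \ref{frozen} for $\alpha>\alpha_c$}
The diffusion now escapes to infinity, and we use (\ref{ibp}) in place of an invariant measure. Define $\lambda_0>0$ by $3\lambda_0=\sqrt{\alpha/2}\,(1-\sqrt c)$. For a set $I$ of agents, let $\Xi_I$ be the matrix formed by the corresponding rows.

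\begin{lemma}\label{rank}
For every $I$ of cardinality $\lfloor cP\rfloor$, at most $\lambda_0^{-2}$ singular values of $\Xi_I$ are smaller than $\lambda_0$.
\end{lemma}
\prf Let $\lambda_j$ be the singular values. By Mirsky's inequality, $(\sum_j(2\lambda_0-\lambda_j)_+^2)^{1/2}$ is a $1$-Lipschitz function of $\Xi_I$ for the Frobenius norm. For fixed $I$, the smallest singular value tends to $3\lambda_0$, so this function has median $0$. By Gaussian concentration, it exceeds $1$ with probability at most $e^{-N}$. There are at most $2^N$ sets $I$. \qed

Apply Lemma \ref{entropy} with $T_0=T$. The times $s\in[1,t]$ such that $\|u\|_s>\delta$ have measure at most $C\delta^{-2}\log t$. Consider any other $s\in[1,t]$. We write $\simeq$ for equality up to two errors. One tends to $0$ with $\delta$, uniformly in $t$. The other tends to $0$ as $N\to\infty$ for fixed $t$.

Put $\bar m=\rho_s(m)$ and $d=m-\bar m$. Since $\Omega+\Xi^\top\bar m-x^*=\rho_s(u)$, Lemma \ref{static} applies to $\bar m$. Let $I$ be the set of the $\lfloor cP\rfloor$ agents with the smallest $|\bar m_i|$. As $c\alpha=\PP(|z|<\zeta)$, we get
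\begin{equation}\label{near}
\frac{|\rho_s(x)|^2}P\simeq H,\qquad\frac{|\bar m|^2}N\simeq Q,\qquad\frac1N\sum_{i\notin I}(1-\bar m_i^2)\simeq0.
\end{equation}
Note that
\begin{equation}\label{split}
\rho_s(d_i^2)+\rho_s(1-m_i^2)=1-\bar m_i^2.
\end{equation}
So the agents outside $I$ contribute negligibly to the averages of both terms on the left.

First take $g=\Xi^\top d$ in (\ref{ibp}). This gives $\|\Xi^\top d\|_s^2\simeq T\rho_s(v)$, and thus
\begin{equation}\label{almost}
\rho_s(S^2)\simeq H+(1+T)\rho_s(v).
\end{equation}

Next, let $\Pi$ be the spectral projection of $\Xi_I\Xi_I^\top$ on $[\lambda_0^2,\infty)$. Let $L$ be the inverse of $\Xi_I\Xi_I^\top$ on the range of $\Pi$, extended by $0$. Take $g=\Xi_I^\top Ld_I$. Then $\|g\|_s\leq C$ and $\rho_s(g)=0$. By Lemma \ref{rank}, $1-\Pi$ has bounded rank. The Poincar\'e inequality then gives $\rho_s(|(1-\Pi)d_I|^2)\leq Ct$. Hence
$$\la\tilde x,g\ra_s=\la\Xi^\top d,g\ra_s\simeq\frac{\rho_s(|\Pi d_I|^2)}P\simeq\frac{\rho_s(|d|^2)}P,$$
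$$\frac{\rho_s(\mathrm{div}\,g)}P=\frac1P\sum_{i\in I}\Pi_{ii}\,\rho_s(1-m_i^2)\simeq\frac{2N}P\rho_s(v).$$
So (\ref{ibp}) yields $\rho_s(|d|^2)/2N\simeq T\rho_s(v)$. Summing (\ref{split}) over $i$ and using (\ref{near}), we find $(1+T)\rho_s(v)\simeq(1-Q)/2$.

By (\ref{almost}), $\rho_s(S^2)\simeq V$. The variance of $S$ under $\rho_s$ is at most $Ct/P$, and $S$ is bounded. Let $N\to\infty$, then $t\to\infty$, then $\delta\to0$. \qed

\end{document}
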